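\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Arithmetic in Thompson's group $F$]
{Arithmetic in Thompson's group $F$\\ from a pair of commuting maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page interpretation of arithmetic in Thompson's group $F$, and so
a short proof of the theorem of Bardakov and Tolstykh that the elementary theory
of $F$ is hereditarily undecidable. The only fact quoted about $F$ is that its
two standard generators generate it. The same formulas work in Thompson's group
$V$ and show that its Diophantine problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms
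of $[0,1)$ that have finitely many breakpoints, all dyadic, and whose slopes are
powers of $2$. Maps act on the right. The group is generated by the following
elements $a=x_0$ and $b=x_1$ \cite[Corollary 2.6]{CFP}:
\[
ta=\begin{cases}
2t, & 0\le t\le \frac14,\\
t+\frac14, & \frac14\le t\le\frac12,\\
\frac{t+1}2, & \frac12\le t<1,
\end{cases}
\qquad
tb=\begin{cases}
t, & 0\le t\le\frac12,\\
2t-\frac12, & \frac12\le t\le\frac58,\\
t+\frac18, & \frac58\le t\le\frac34,\\
\frac{t+1}2, & \frac34\le t<1.
\end{cases}
\]
Write $\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{main}
The sets $\{a^k:k\in\N\}$ and $\{(a^k,a^l,a^{kl}):k,l\in\N\}$ are definable in
$F$, with parameters $a,b$, by existentially quantified finite systems of
equations. Since $a^ka^l=a^{k+l}$, it follows that $F$ interprets
$(\N,+,\cdot)$.
\end{theorem}

\begin{corollary}[Bardakov--Tolstykh \cite{BT}]\label{hered}
The elementary theory of $F$ is hereditarily undecidable, that is, all its
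subtheories are undecidable. Moreover, $F$ interprets the restricted wreath
product $\Z\wr\Z$ with parameters $a,b$.
\end{corollary}

\subsection*{Previous proofs}
Bardakov and Tolstykh \cite{BT}, answering questions of Sapir, construct a
definable copy of $\Z\wr\Z$ in $F$. They then invoke Noskov's theorem
\cite{Nos} on the theories of finitely generated virtually solvable groups.
Alt\i nel and Muranov \cite{AM} extend the wreath product method to Thompson's
groups $T$ and $V$ and their relatives, and also interpret arithmetic in $F$
without parameters. Lasserre \cite{Las} proves that $F$ and $T$ are
bi-interpretable with arithmetic. Koberda and de la Nuez Gonz\'alez \cite{KN}
interpret arithmetic in a large class of homeomorphism groups, including $F$,
by counting components of supports.

The simplest proof I know of is that of Elliott and Levine \cite{EL}, to whom
Theorem~\ref{main} in this equational form is due. Following B\"uchi--Senger
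\cite{BS} and Ciobanu--Garreta \cite{CG}, they obtain $kl$ as the exponent sum
of $b$ in $(ab^k)^l$. To express this in the language of groups they quote three
results:
\begin{itemize}
\item the description of centralizers in $F$, to recognize the powers of each
$ab^k$;
\item the isomorphism $F/[F,F]\cong\Z^2$, to make exponent sums well defined;
\item the theorem that every element of $[F,F]$ is a product of two
commutators, to make exponent sums definable.
\end{itemize}
A separate argument with supports singles out the nonnegative powers.

\subsection*{What is new}
We keep the witnesses $ab^k$ and $(ab^k)^l$ of \cite{EL} but need none of these
three results, and no wreath product. We prescribe two maps on an initial and a
final interval and require only that they commute. The single line
\eqref{key} below then forces the product, without identifying either map. The
same prescription also defines the nonnegative powers of $a$. The remaining
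ingredient, Lemma~\ref{cent}, consists of two standard observations, also used
in \cite{EL}, which we prove in a few lines each.

As the abelianization plays no role, the proof also applies to $V$. This gives
Corollary~\ref{V}, which answers a question in \cite[Section 4]{EL} and is, to
my knowledge, new.

\section{Proof of Theorem \ref{main}}

For $n\in\Z$ put $p_n=(\frac12)a^n$ and $J_n=[0,p_n)$. Since $ta>t$ on $(0,1)$,
the $p_n$ increase strictly, with limits $0$ and $1$. Clearly $J_na=J_{n+1}$.
The map $b$ is the identity on $J_0$ and agrees with $a$ on
$[p_1,1)=[\frac34,1)$.

For $i,j\in\Z$, say that a bijection $f$ of $[0,1)$ has \emph{type $(i,j)$} if
\[
f=a^i \text{ on } J_{-i}
\qquad\text{and}\qquad
f=a^j \text{ on } [p_0,1).
\]
Such a map satisfies
\begin{equation}\label{ends}
J_{-i}f=J_0 \qquad\text{and}\qquad J_0f=J_j,
\end{equation}
the second equality by taking complements. One may think of $f$ as moving at
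speed $i$ on the left and speed $j$ on the right. The point is that commuting
maps change speed in the same ratio.

\begin{lemma}\label{type}
Let $k,m\in\Z$ and $l\in\N$. If $k\ge1$, then $ab^{k-1}$ has type $(1,k)$.
Conversely, let $g$ be any bijection of type $(1,k)$. Then:
\begin{enumerate}
\item[(i)] $k\ge 1$;
\item[(ii)] $g^l$ has type $(l,kl)$;
\item[(iii)] if $g$ commutes with a bijection $h$ of type $(l,m)$, then $m=kl$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a$ sends $J_{-1}$ to $J_0$, where $b^{k-1}$ is the identity. It sends
$[p_0,1)$ to $[p_1,1)$, where $b^{k-1}=a^{k-1}$ if $k\ge1$. This proves the
first assertion.

(i) Applying $g$ to $J_{-1}\subsetneq J_0$ gives $J_0\subsetneq J_k$, by
\eqref{ends}.

(ii) If $t\in J_{-l}$, then the points $ta^n$ with $0\le n<l$ lie in $J_{-1}$,
where $g=a$. So $tg^l=ta^l$. On $[p_0,1)$ we have $g=a^k$, which maps this
interval into itself by (i). So $g^l=a^{kl}$ there.

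(iii) By (ii) and \eqref{ends}, both $g^l$ and $h$ map $J_{-l}$ onto $J_0$, and
\begin{equation}\label{key}
J_m=J_0h=J_{-l}\,g^lh=J_{-l}\,hg^l=J_0g^l=J_{kl}.
\end{equation}
Hence $m=kl$.
\end{proof}

It remains to express types by equations. Let $L$ and $R$ be the subgroups of
elements of $F$ that move only points of $[0,\frac12)$ and of $[\frac12,1)$,
respectively.

\begin{lemma}\label{cent}
In $F$, the centralizer of $a$ is $\langle a\rangle$, and each of $L,R$ is the
centralizer of the other.
\end{lemma}

\begin{proof}
Let $f$ commute with $a$. It fixes $0$, the only fixed point of $a$, so near $0$
it is $t\mapsto2^nt$ for some $n\in\Z$. The fixed set of $fa^{-n}$ therefore
contains some $J_r$. Being $a$-invariant, it contains every $J_r$, so $f=a^n$.

Clearly $L$ and $R$ commute. If $f\notin L$, then $f$ moves a point
$t\ge\frac12$. By right-continuity, a short interval $I=[t,t+\varepsilon)$ is
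disjoint from $If$. Take $u\in F\setminus\{1\}$ moving only points of $I$, for
example a rescaled copy of $a$ on a subinterval $[i/2^n,(i+1)/2^n)$. Then
$u\in R$, and $f^{-1}uf\ne u$ because $f^{-1}uf$ moves only points of $If$. So
$f$ does not centralize $R$. The same argument applies with the two halves
exchanged.
\end{proof}

Both $L$ and $R$ are rescaled copies of $F$, so each has two generators, which
we write as words in $a,b$. By Lemma~\ref{cent}, each of the conditions
$f\in L$ and $f\in R$ is thus a pair of commutation equations. Define
\begin{align*}
\tau(f;x,y)&:\quad x^{-1}f\in R\ \wedge\ fy^{-1}\in L,\\
\nu(x)&:\quad xa=ax\ \wedge\ \exists g\ \tau(g;a,ax),\\
\mu(x,y,z)&:\quad \exists g\,\exists h\
\bigl(\tau(g;a,ax)\ \wedge\ \tau(h;y,yz)\ \wedge\ gh=hg\bigr).
\end{align*}
The formula $\tau(f;a^i,a^j)$ says exactly that $f$ has type $(i,j)$.

By Lemma~\ref{cent}, $\nu(x)$ says that $x=a^k$ for some $k\in\Z$ and that some
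element has type $(1,k+1)$. By Lemma~\ref{type}, it defines $\{a^k:k\in\N\}$.

For $k,l,m\in\N$, the formula $\mu(a^k,a^l,a^m)$ says that some element of type
$(1,k+1)$ commutes with some element of type $(l,l+m)$. By
Lemma~\ref{type}(iii) this implies $l+m=(k+1)l$, that is, $m=kl$. Conversely, if
$m=kl$, then $g=ab^k$ and $h=g^l$ are witnesses, by Lemma~\ref{type}(ii). So
$\nu(x)\wedge\nu(y)\wedge\nu(z)\wedge\mu(x,y,z)$ defines the second set in
Theorem~\ref{main}. \qed

\section{Proof of Corollary \ref{hered}}

This step is Tarski's standard argument \cite{TMR} and has nothing to do with
$F$. We include it for completeness. A \emph{theory} is a deductively closed set
of sentences. We use the classical theorem that Robinson's arithmetic $Q$, a
finitely axiomatized theory true in $\N$, has no consistent decidable extension
\cite[Part II, Theorem 9]{TMR}.

In the interpretation above, zero is the identity element and the successor is
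$x\mapsto xa$. Replace the parameters $a,b$ by variables $u,v$. Let
$\theta(u,v)$ say that the resulting formulas define a structure in the language
of arithmetic that satisfies $Q$. For an arithmetic sentence $\sigma$, let
$\sigma^*$ be the group sentence
\[
\forall u\,\forall v\ \bigl(\theta(u,v)\to
\text{``the structure defined by $u,v$ satisfies $\sigma$''}\bigr).
\]
Let $S$ be a subtheory of the elementary theory of $F$, and put
$S'=\{\sigma:\sigma^*\in S\}$. If $\sigma$ follows from $Q$ and
$\sigma_1,\dots,\sigma_n$, where $n\ge0$, then $\sigma^*$ follows from
$\sigma_1^*,\dots,\sigma_n^*$. So $S'$ is a theory containing $Q$. Taking
$(u,v)=(a,b)$ shows that $S'$ is true in $\N$, hence consistent. Thus $S'$ is
undecidable. Since $\sigma\mapsto\sigma^*$ is computable, $S$ is undecidable.

Finally, the elements of $\Z\wr\Z$ are pairs consisting of an integer and a
finitely supported function $\Z\to\Z$. They can be numbered so that the group
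operation is computable, and every computable operation is definable in
$(\N,+,\cdot)$. So $\Z\wr\Z$ is interpretable in $(\N,+,\cdot)$, and hence in
$F$ with parameters $a,b$. \qed

\section{The same formulas in $T$ and $V$}

Thompson's group $V$ consists of the bijections of $[0,1)$ that have the form
$t\mapsto 2^nt+d$, with $n\in\Z$ and $d$ dyadic, on each piece of a finite
partition into intervals $[r,s)$ with dyadic endpoints. One has $F\le T\le V$
\cite{CFP}. Elliott and Levine \cite{EL} proved the first assertion below for
$F$ and $T$ and asked about $V$. The second is due to Alt\i nel and Muranov
\cite{AM}.

\begin{corollary}\label{V}
Let $F\le G\le V$. It is undecidable whether a finite system of equations, with
coefficients given as words in $a,b$, has a solution in $G$. The elementary
theory of $G$ is hereditarily undecidable.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{cent} uses only that $f$ is a right-continuous bijection
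that is affine near $0$ with slope a power of $2$. It therefore shows that the
centralizer of $a$ in $G$ is $\langle a\rangle$, and that the centralizers of
$R$ and $L$ in $G$ consist of the elements moving only points of $[0,\frac12)$
and of $[\frac12,1)$, respectively. So the four commutation equations
$\tau(f;a^i,a^j)$ still say that $f$ has type $(i,j)$. Lemma~\ref{type} was
proved for arbitrary bijections, and its witnesses lie in $F$. Hence
Theorem~\ref{main} holds in $G$ with the same formulas, and hereditary
undecidability follows as before.

By introducing new variables, any polynomial equation in unknowns from $\N$ can
be rewritten as a system of equations of the forms $k=1$, $k+l=m$ and $kl=m$.
Replace these by $x=a$, $xy=z$ and $\mu(x,y,z)$, impose $\nu$ on each of these
variables, and treat the existentially quantified variables as further unknowns.
The resulting system is solvable in $G$ if and only if the original equation is
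solvable in $\N$. The latter problem is undecidable by Matiyasevich's theorem
\cite{Mat}.
\end{proof}

\end{document}
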